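\documentclass[reqno,11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,mathtools}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{proposition}{Proposition}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sph}{\mathbb{S}^{n-1}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator{\dist}{dist}

\title[Optimal regularity in nonlocal superconductivity]{Optimal regularity for a nonlocal superconductivity problem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study functions that solve a fractional Poisson equation of order $2s$ only where their gradient is nonzero. For $s>1/2$ and Lipschitz sources, Ara\'ujo and Sobral obtained interior $C^{1,\alpha}$ estimates with a small exponent $\alpha$. We prove the optimal $C^{1,s}$ estimate, for every $s\in(0,1)$ and every source in $C^{0,\theta}$ with $\theta>1-s$. The estimate fails for $\theta=1-s$. We also show that the free boundary is $C^{1,\gamma}$ near its regular points. The main new tool is a Friedland--Hayman inequality for the weight $|y|^a$, valid for all $a>-1$.
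\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec-intro}

In this paper, we determine the optimal interior regularity for a nonlocal free boundary problem in which the equation is switched off at the critical points of the solution.

Problems of this kind come from the mean-field theory of superconducting vortices \cite{C95}. They also appear as limits of nonlocal equations whose ellipticity degenerates with the gradient \cite{APT,PT}. The second order theory is due to Caffarelli and Salazar \cite{CS02}, and to Caffarelli, Salazar and Shahgholian \cite{CSS04}.

The nonlocal model was formulated by Ara\'ujo and Sobral \cite{AS}. With $\Delta^s\coloneqq-(-\Delta)^s$, it asks for a function $u$ on $\R^n$ and an open set $\Omega$ such that
\begin{equation}\label{prob}
\left\{
\begin{array}{rcl}
\Delta^s u=f & \text{in} & B_1\cap\Omega,\\
|Du|=0 & \text{in} & B_1\setminus\Omega,
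\end{array}
\right.
\end{equation}
in the viscosity sense. We use only that the equation holds for test functions with nonzero gradient, and we take this as the definition of solution (see Section \ref{sec-prelim}).

For $s\in(1/2,1)$ and Lipschitz $f$, the main results of \cite{AS} give a $C^{1,\alpha}$ estimate with a small unspecified $\alpha$. That paper remarks that $C^{1,s}$ regularity follows if $\Omega$ is assumed to be a $C^{1,\mu}$ domain, and it leaves the case of rougher $f$ open. More recently, Sobral, Teixeira and Urbano \cite{STU} showed, for $s>1/2$ and $f=0$, that a uniform estimate with some $\alpha<2s-1$ can be deduced from the differentiability of all solutions. For $s\le1/2$, we know only of the H\"older estimates for $u$ due to dos Prazeres and Topp \cite{PT}.

\subsection{Challenges for the optimal exponent}
The exponent $s$ is suggested by the fractional obstacle problem. There, $C^{1,s}$ regularity was proved by Caffarelli, Salsa and Silvestre \cite{CSS08}, and under sharper assumptions on the data by Caffarelli, De Silva and Savin \cite{CDS}. These proofs use Almgren's frequency formula, which relies on the solution being known on the contact set. The approach of \cite{CRS} uses semiconvexity instead. In \eqref{prob}, the function $u$ may take different values on different components of the critical set, $\Delta^su-f$ has no sign, and there is no one-sided bound on $D^2u$.

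When $f=0$, the derivatives of $u$ are $s$-harmonic wherever they do not vanish. This alone is not enough: for $s>1/2$, the function $|x_n|^{2s-1}$ has the same property, and $2s-1<s$.

For $s\le 1/2$ there is a further difficulty. Affine functions are not in the domain of $\Delta^s$, so the shifted equations used in \cite{AS,STU} are not available.

\subsection{Main results and consequences}
We begin with the homogeneous problem. The space $L^1_s$ and the other notation are recalled in Section \ref{sec-prelim}.

\begin{theorem}\label{thm-main}
Let $s\in(0,1)$, and let $u\in C(B_1)\cap L^1_s(\R^n)$ solve \eqref{prob} with $f=0$. Then $u$ is locally $C^{1,s}$ in $B_1$, and
$$
\|u\|_{C^{1,s}(B_{1/2})}\le C\left(\|u\|_{L^\infty(B_1)}+\|u\|_{L^1_s(\R^n)}\right),
$$
where $C$ depends only on $n$ and $s$. The exponent $s$ cannot be improved.
\end{theorem}

The proof rests on a sharp two-phase estimate (Proposition \ref{prop-acf}): if a continuous function is $s$-harmonic off its zero set, then in $B_r$ it has a sign, up to an error of order $r$. As in the local theory \cite{CKS,CSS04}, we apply this to all directional derivatives, and find that $u$ is almost one-dimensional and almost monotone at small scales. It follows that $\Delta^su-f$ is almost monotone too. Since it vanishes in $\Omega$, it is small between any two points of $\Omega$. This rules out the example $|x_n|^{2s-1}$ and identifies the profile of $Du$ near a critical point (Proposition \ref{prop-1d}). Closeness to one-dimensional profiles also drives the arguments of \cite{CRS} for obstacle problems. Here the error decays like a power of the scale, which lets us reach the endpoint exponent without first studying the free boundary.

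The same proof gives the sharp result for H\"older continuous sources. For $1<\kappa<2$ we write $C^\kappa=C^{1,\kappa-1}$, and we set
\begin{equation}\label{defN}
N\coloneqq\|u\|_{L^\infty(B_1)}+\|u\|_{L^1_s(\R^n)}+[f]_{\theta;B_1}.
\end{equation}

\begin{theorem}\label{thm-general}
Let $s\in(0,1)$ and $\theta\in[0,1]$, with $2s+\theta\notin\{1,1+s\}$. Let $u\in C(B_1)\cap L^1_s(\R^n)$ solve \eqref{prob} with $f\in C^{0,\theta}(B_1)$. Then
$$
\|u\|_{C^{\kappa}(B_{1/2})}\le CN,\qquad \kappa\coloneqq\min\{2s+\theta,\,1+s\},
$$
where $C$ depends only on $n$, $s$ and $\theta$.
\end{theorem}

Thus $u\in C^{1,s}$ whenever $\theta>1-s$. We show in Section \ref{sec-sharp} that this is false for $\theta=1-s$. Below this threshold, $u$ is as regular as a solution of the linear equation. For instance, if $s>1/2$, a bounded continuous source gives $u\in C^{1,2s-1}$.

We can also describe the solution near the free boundary.

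\begin{theorem}\label{thm-fb}
In Theorem \ref{thm-general}, assume $\theta>1-s$, and let $\Omega=\{x\in B_1\colon Du(x)\ne0\}$. There are $\sigma,\gamma,C>0$, depending only on $n$, $s$ and $\theta$, with the following property. For each $z\in\partial\Omega\cap B_{1/2}$ there are $c_z\in\R$ and $e_z\in\Sph$ such that
$$
\left|Du(z+x)-c_z(x\cdot e_z)_+^s\,e_z\right|\le CN|x|^{s+\sigma}\quad\text{for }x\in B_{1/4}.
$$
If $c_z\neq0$, then $\Omega$ is a $C^{1,\gamma}$ domain in a neighborhood of $z$.
\end{theorem}

As in \cite{AS}, one may replace the critical set by $\{Du=D\varphi\}$. We say that $\Delta^su=f$ in $B_1\cap\{Du\ne D\varphi\}$ if $u-\varphi$ solves \eqref{prob} with source $f-\Delta^s\varphi$. Applying Theorem \ref{thm-general} to $u-\varphi$, we get the following.

\begin{corollary}\label{cor}
Let $s<\beta<\min\{1,2s\}$, $\theta=1+\beta-2s$, $\varphi\in C^{1,\beta}(\R^n)$ and $f\in C^{0,\theta}(B_1)$. If $\Delta^su=f$ in $B_1\cap\{Du\ne D\varphi\}$, then
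$$
\|u\|_{C^{1,s}(B_{1/2})}\le C(n,s,\beta)\left(N+\|\varphi\|_{C^{1,\beta}(\R^n)}\right).
$$
\end{corollary}

Solutions of the obstacle problem with obstacle $\varphi$ belong to this class. So Corollary \ref{cor} and Theorem \ref{thm-fb} extend the results of \cite{CDS,CSS08} on optimal regularity and regular points to a setting with no sign conditions. Our method is specific to the fractional Laplacian and does not cover the fully nonlinear operators considered in \cite{AS}. We do not claim that the constants stay bounded as $s\to1$.

The paper is arranged as follows. Section \ref{sec-prelim} contains definitions, known facts and Lipschitz estimates. In Section \ref{sec-c1}, we prove that the gradient is H\"older continuous, for all $s$. The two-phase estimate is proved in Section \ref{sec-acf}, and the one-dimensional approximation in Section \ref{sec-1d}. We derive the estimates of Theorems \ref{thm-main} and \ref{thm-general} in Section \ref{sec-proof}, and Theorem \ref{thm-fb} in Section \ref{sec-fb}. Section \ref{sec-sharp} contains the examples.

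\section{Preliminaries}\label{sec-prelim}

In this section, we fix the notion of solution, list the linear results that we need, and prove H\"older and Lipschitz estimates.

We write $D_z^2u(x)\coloneqq u(x+z)+u(x-z)-2u(x)$, and
$$
\Delta^su(x)=C_{n,s}\int_{\R^n}\frac{D^2_zu(x)}{|z|^{n+2s}}\,dz,\qquad
\|u\|_{L^1_s(\R^n)}\coloneqq\int_{\R^n}\frac{|u(y)|}{1+|y|^{n+2s}}\,dy.
$$
The constant is chosen so that the symbol is $-|\xi|^{2s}$. In particular, on functions of $x_n$ alone, $\Delta^s$ agrees with the one-dimensional operator. We denote by $[f]_{\theta;U}$ the $C^{0,\theta}$ seminorm on $U$. For $\theta=0$ it is the oscillation, and $C^{0,0}$ is the space of bounded continuous functions.

We say that $u\in C(U)\cap L^1_s(\R^n)$ is a \emph{solution in the open set $U$ with source $f$} if
$$
\Delta^su(x)\ge f(x)\qquad(\text{respectively, }\Delta^su(x)\le f(x))
$$
at every $x\in U$ where $u$ is touched locally from above (respectively, from below) by a $C^2$ function $\varphi$ with $D\varphi(x)\ne0$. At such points the integral is well defined, possibly infinite, and the condition is equivalent to the usual viscosity inequality; see \cite[Lemma 3.3]{CS09}.

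Solutions can be truncated. If $0\le\zeta\le1$ and $\zeta=1$ in $B_{\rho'}$, with $\rho<\rho'<1$, and $u$ is a solution in $B_1$, then $\zeta u$ is a solution in $B_\rho$, with a source $\tilde f$ such that
\begin{equation}\label{cutoff}
\tilde f=f-\Delta^s((1-\zeta)u),\qquad [\tilde f-f]_{1;B_\rho}\le C_{\rho,\rho'}\|u\|_{L^1_s(\R^n)}.
\end{equation}

We shall use the following classical facts; see \cite{FR,RS}.

\begin{itemize}
\item[(L1)] Viscosity solutions of the linear equation $\Delta^su=f$, with $f$ continuous, are distributional solutions. Distributional $s$-harmonic functions in $B_1$ are smooth there, and $\|Dw\|_{L^\infty(B_{1/2})}\le C(\|w\|_{L^\infty(B_1)}+\|w\|_{L^1_s(\R^n)})$.
\item[(L2)] If $w\in L^1_s(\R^n)$ is $C^2$ near $\overline{B_r}$ and $x\in B_r$, then
$$
\Big|w(x)-\int_{|y|>r}P_r(x,y)w(y)\,dy\Big|\le Cr^{2s}\sup_{B_r}|\Delta^sw|,
$$
where $P_r(x,y)=c_{n,s}(r^2-|x|^2)^s(|y|^2-r^2)^{-s}|x-y|^{-n}$ is a probability density in $y$.
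\item[(L3)] Let $\theta\in[0,1)$ and $1<2s+\theta<2$. If $\phi$ is bounded and $\Delta^s\phi=F$ in $\R^n$, then $\|\phi\|_{C^{2s+\theta}(\R^n)}\le C(\|\phi\|_{L^\infty}+\|F\|_{L^\infty}+[F]_{\theta;\R^n})$. For $\theta=0$, $F$ need only be bounded.
\end{itemize}

Growth at infinity will be measured with the fixed exponent
$$
q\coloneqq s(2-s),\qquad\text{which satisfies}\qquad s<q<\min\{1,2s\}.
$$

The next lemma uses the method of Ishii and Lions \cite{IL}, with the familiar coupling by reflection. The idea of raising the H\"older exponent in steps comes from \cite{BT}. Part (ii) is a version of the small perturbation arguments in \cite{AS,GJS}.

\begin{lemma}\label{lem-IL}
Let $\theta,\kappa_0\in[0,1]$ and $\kappa\in(0,1]$ satisfy $\kappa<2s+\kappa_0$ and $\kappa\le2s+\theta$, the latter strictly if $\kappa=1$. Let $u$ be a solution in $B_5$ with $[f]_{\theta;B_5}\le1$, and assume
\begin{equation}\label{hypH}
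|u(x)-u(y)|\le\Lambda(1+|x|)^q|x-y|^{\kappa_0}\quad\text{for }x,y\in\R^n,\ |x-y|\le1.
\end{equation}
There are $C,\eps_0>0$, depending only on $n,s,\theta,\kappa_0,\kappa,\Lambda$, such that:
\begin{itemize}
\item[(i)] $[u]_{\kappa;B_2}\le C$;
\item[(ii)] if $\kappa_0=\kappa=1$, $p\in\Sph$ and $\osc_{B_4}(u-p\cdot x)\le\eps_0$, then $[u-p\cdot x]_{1;B_2}\le1/4$.
\end{itemize}
\end{lemma}

\begin{proof}
If $\kappa<1$, let $\bar\kappa=\kappa$ and $\omega(t)=t^\kappa$. If $\kappa=1$, fix $1<\bar\kappa<\min\{2,2s+\kappa_0,2s+\theta\}$ and let $\omega(t)=t-t^{\bar\kappa}/32$, so that $1/2\le\omega'\le1$ on $(0,8]$. In both cases $\omega''(t)=-ct^{\bar\kappa-2}$ with $c>0$. Fix $m\ge3$ such that $\bar\kappa-2s<\kappa_0(1-2s/m)$.

For (i), let $p=0$ and let $K$ be large. For (ii), let $K=1/4$. Set $\psi(x)\coloneqq M(|x|-2)_+^m$, where $M=M(\Lambda)\ge1$ bounds the oscillation of $u-p\cdot x$ in $B_4$. It suffices to show that
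$$
\Phi(x,y)\coloneqq u(x)-u(y)-p\cdot(x-y)-K\omega(|x-y|)-\psi(x)
$$
is nonpositive in $\overline{B_4}\times\overline{B_4}$. Suppose that it has a positive maximum at $(x,y)$, and write $x-y=te$ with $t>0$ and $|e|=1$. Then $|x|<3$ and $K\omega(t)\le\osc_{B_4}(u-p\cdot x)$. So $t$ is as small as we wish, if $K$ is large in (i) or $\eps_0$ is small in (ii).

Let $\rho\coloneqq t^{\kappa_0/m}/2\in[t/4,1/2]$. By \eqref{hypH}, $\psi(x)\le Ct^{\kappa_0}$, that is, $(|x|-2)_+\le C\rho$. Hence
$$
|D\psi(x)|\le C\rho^{m-1},\qquad |D_z^2\psi(x)|\le C\rho^{m-2}|z|^2\quad\text{for }|z|\le\rho.
$$
The function $u$ is touched from above at $x$ with gradient $p+K\omega'(t)e+D\psi(x)$, and from below at $y$ with gradient $p+K\omega'(t)e$. Both vectors are nonzero: in (i) because $K$ is large, and in (ii) because $|p|=1$, $K\omega'\le1/4$ and $\rho$ is small. Therefore the integrals below converge absolutely, and
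\begin{equation}\label{ILineq}
\Delta^su(x)-\Delta^su(y)\ge f(x)-f(y)\ge-t^\theta.
\end{equation}

Let $z^*\coloneqq z-2(z\cdot e)e$. For $|z|<t/4$, the inequalities $\Phi(x\pm z,y\pm z^*)\le\Phi(x,y)$ give
\begin{align*}
D_z^2u(x)-D^2_{z^*}u(y)&\le K\big(\omega(t+2z\cdot e)+\omega(t-2z\cdot e)-2\omega(t)\big)+D_z^2\psi(x)\\
&\le-cKt^{\bar\kappa-2}(z\cdot e)^2+D_z^2\psi(x).
\end{align*}
For $t/4\le|z|<\rho$, the inequalities $\Phi(x\pm z,y\pm z)\le\Phi(x,y)$ give $D_z^2u(x)-D_z^2u(y)\le D_z^2\psi(x)$. For $|z|\ge\rho$, \eqref{hypH} gives $D_z^2u(x)-D_z^2u(y)\le C(1+|z|)^qt^{\kappa_0}$. The kernel is invariant under $z\mapsto z^*$. Integrating and using \eqref{ILineq}, we obtain
$$
Kt^{\bar\kappa-2s}\le C\big(t^\theta+\rho^{m-2s}+t^{\kappa_0}\rho^{-2s}\big)\le C\big(t^\theta+t^{\kappa_0(1-2s/m)}\big).
$$
Thus $K\le Ct^{b}$ for some $b\ge0$, and $b>0$ if $\kappa=1$. This is a contradiction in both cases.
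\end{proof}

\begin{proposition}\label{prop-lip}
Let $\theta\in[0,1]$, $2s+\theta\ne1$ and $\kappa=\min\{2s+\theta,1\}$. If $u$ is a solution in $B_1$ and $N$ is given by \eqref{defN}, then $[u]_{\kappa;B_\rho}\le C(n,s,\theta,\rho)N$ for every $\rho<1$.
\end{proposition}

\begin{proof}
Let $\kappa_0=0$ and $\kappa_{j+1}=\min\{\kappa_j+s,\kappa\}$. The estimate is trivial for the exponent $\kappa_0$. Suppose that it holds for $\kappa_j$ and all $\rho<1$. Then $[\zeta u]_{\kappa_j;\R^n}\le C_\zeta N$ for each cut-off $\zeta\in C_c^\infty(B_1)$. By \eqref{cutoff}, Lemma \ref{lem-IL}(i) applies to $\zeta u/(CN)$, after a dilation about any point of $B_\rho$. A covering argument gives the estimate for $\kappa_{j+1}$. We reach $\kappa$ in finitely many steps.
\end{proof}

\section{Continuity of the gradient}\label{sec-c1}

In this section, we prove a $C^{1,\alpha_0}$ estimate with a small exponent. For $s>1/2$ and Lipschitz $f$, this is the result of \cite{AS}. We follow the same dichotomy, in which either the gradient decays or $u$ is close to an affine function, but we use the Poisson kernel in place of the weak Harnack inequality.

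From here to the end of Section \ref{sec-fb}, unless stated otherwise, we assume
\begin{equation}\label{standing}
\theta\ge0,\qquad 0<\beta\coloneqq2s+\theta-1<q.
\end{equation}
Note that then $\theta<1$. Constants depending only on $n$, $s$ and $\theta$ are called universal.

Let $\cS(R,\eps)$ be the class of bounded Lipschitz functions $u$ on $\R^n$ that are solutions in $B_R$ and satisfy
$$
[f]_{\theta;B_R}\le\eps,\qquad |Du(x)|\le\max\{1,|x|\}^q\quad\text{a.e. in }\R^n.
$$
For such $u$, let $\Omega$ be the set of points of $B_R$ at which $u$ is differentiable with nonzero gradient. We put $Du\coloneqq0$ on $B_R\setminus\Omega$. By Rademacher's theorem, this is a representative of the weak gradient. We measure its size at scale $r$ by
$$
A_z(r)\coloneqq\esssup_{x\in\R^n}\,|Du(x)|\min\Big\{1,\frac r{|x-z|}\Big\}^q.
$$
This quantity is nondecreasing in $r$, it is universally bounded for $|z|\le1$ and $r\le4$, and $A_x(r)\le A_z(2r)$ if $|x-z|\le r$.

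Passing from $u$ to $u(z+rx)/(rK)$ multiplies the seminorm of the source by $r^\beta/K$. In particular, if $u\in\cS(1,1)$, $z\in B_{3/4}$ and $0<4r\le\eps\le1$, then
\begin{equation}\label{rescale}
\frac{u(z+r\,\cdot)}{rK}\in\cS(1/\eps,\eps)\qquad\text{for all }K\ge\max\{A_z(r),r^\beta/\eps\}.
\end{equation}

We first remove the source from the equation for the derivatives.

\begin{lemma}\label{lem-g}
Let $u$ be bounded and Lipschitz in $\R^n$, and let $f\in C^{0,\theta}(B_R)$. There is a vector field $g$ with
$$
\|g\|_{L^\infty(\R^n)}+R^\beta[g]_{\beta;\R^n}\le CR^\beta[f]_{\theta;B_R},
$$
such that $Du-g$ is $s$-harmonic in every open subset of $B_R$ where the linear equation $\Delta^su=f$ holds. If that equation holds in all of $B_R$, then
\begin{equation}\label{interior}
[Du]_{\beta;B_{R/2}}\le C\big(R^{-\beta}A_0(R)+[f]_{\theta;B_R}\big).
\end{equation}
\end{lemma}

\begin{proof}
By scaling, take $R=1$. Extend $f-f(0)$ to a $4\mathbb Z^n$-periodic function $F$ with $\|F\|_{L^\infty}+[F]_{\theta;\R^n}\le C[f]_{\theta;B_1}$, and let $\bar F$ be its mean. Let $\phi$ be the periodic solution of $\Delta^s\phi=F-\bar F$ with zero mean. The Green function of the torus is integrable, so $\|\phi\|_{L^\infty}\le C\|F\|_{L^\infty}$. By (L3), $g\coloneqq D\phi$ satisfies the stated bounds. Where $\Delta^su=f$, the distribution $\Delta^s(u-\phi)$ is constant, so $Du-g$ is $s$-harmonic there. Estimate \eqref{interior} follows from (L1).
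\end{proof}

\begin{lemma}\label{lem-open}
If $u\in\cS(R,\eps)$, then $\Omega$ is open, $\Delta^su=f$ in $\Omega$, and $Du$ is continuous in $\Omega$.
\end{lemma}

\begin{proof}
Let $x_0\in\Omega$ and $p=Du(x_0)/|Du(x_0)|$. For small $r$, Lemma \ref{lem-IL}(ii) applies to $v(x)=u(x_0+rx)/(r|Du(x_0)|)$, with $\Lambda$ independent of $r$. So every function touching $v$ in $B_2$ has gradient within $1/4$ of $p$ at the contact point. Hence $v$ solves the linear equation in $B_2$. By Lemma \ref{lem-g}, $v\in C^1(B_2)$, and $|Dv|\ge3/4$ there.
\end{proof}

Next, we show that the gradient decays near points outside $\Omega$.

\begin{lemma}\label{lem-decay}
There is a universal $\lambda\in(0,1)$ such that, if $u\in\cS(1,\lambda)$ and $0\notin\Omega$, then $|Du|\le1-\lambda$ in $B_\lambda$.
\end{lemma}

\begin{proof}
Otherwise, there are $\lambda_j\to0$, $u_j\in\cS(1,\lambda_j)$ with $0\notin\Omega_j$, and $x_j\in B_{\lambda_j}\cap\Omega_j$ with $|Du_j(x_j)|\to1$. Let $d_j\coloneqq\dist(x_j,B_1\setminus\Omega_j)\in(0,\lambda_j)$, and define
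$$
v_j(x)\coloneqq\frac{u_j(x_j+d_jx)-u_j(x_j)}{d_j},\qquad p_j\coloneqq\frac{Dv_j(0)}{|Dv_j(0)|},\qquad w_j\coloneqq1-Dv_j\cdot p_j.
$$
Then $w_j(0)\to0$ and $|Dv_j(x)|\le\max\{1,\lambda_j(1+|x|)\}^q$. Hence $0\le w_j\le2$ in $B_4$, and the negative part of $w_j$ tends to zero in $L^1_s(\R^n)$. By Lemma \ref{lem-g}, $w_j$ differs by a uniformly small amount from a function that is $s$-harmonic in $B_1$. So (L2) gives
$$
\int_{|y|>\rho}P_\rho(0,y)w_j(y)\,dy\to0\quad\text{for each }\rho\in(0,1).
$$
It follows that $w_j\to0$ in $L^1(B_4\setminus B_\rho)$ for each $\rho$, and thus in $L^1(B_4)$. Since $|Dv_j-p_j|^2\le2w_j$ in $B_4$, the Arzel\`a--Ascoli theorem shows that $v_j-p_j\cdot x\to0$ uniformly in $B_4$. By Lemma \ref{lem-IL}(ii), as in the previous proof, $v_j$ is $C^1$ with nonzero gradient in $B_2$ for large $j$. This contradicts the definition of $d_j$.
\end{proof}

The following lemma turns decay at critical points into an estimate. We shall use it twice.

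\begin{lemma}\label{lem-patch}
Let $u\in\cS(1,1)$, $0<\alpha\le\beta$ and $M\ge1$. If $A_z(r)\le Mr^\alpha$ for all $z\in B_{3/4}\setminus\Omega$ and $0<r\le4$, then $[Du]_{\alpha;B_{1/2}}\le CM$.
\end{lemma}

\begin{proof}
Let $x\ne y$ be in $B_{1/2}$, and let $d\coloneqq\min\{1/4,\dist(x,B_1\setminus\Omega)\}$. We have $A_x(r)\le CMr^\alpha$ for all positive $r\in[d,2]$. This is trivial if $d=1/4$, and otherwise it follows by comparison with a nearest point $z\notin\Omega$. If $|x-y|\ge d/2$, then
$$
|Du(x)|+|Du(y)|\le2A_x(2|x-y|)\le CM|x-y|^\alpha.
$$
If $|x-y|<d/2$, then \eqref{interior} in $B_d(x)$ gives
$$
|Du(x)-Du(y)|\le CMd^{\alpha-\beta}|x-y|^\beta\le CM|x-y|^\alpha.
$$
\end{proof}

\begin{proposition}\label{prop-c1}
There is a universal $\alpha_0\in(0,\beta]$ such that $[Du]_{\alpha_0;B_{1/2}}\le C$ for all $u\in\cS(1,1)$. Consequently, if $\eps\le1$, every $u\in\cS(1/\eps,\eps)$ is $C^1$ in $B_{1/\eps}$, and
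\begin{equation}\label{holderT}
[Du]_{\alpha_0;B_T}\le CT\quad\text{for }1\le T\le1/(2\eps).
\end{equation}
\end{proposition}

\begin{proof}
Let $z\in B_{3/4}\setminus\Omega$ and $r\le\lambda/4$. Let $v$ be the rescaling \eqref{rescale} with $\eps=\lambda$ and the least admissible $K$. By Lemma \ref{lem-decay}, $|Dv|\le1-\lambda$ in $B_\lambda$. For $|x|\ge\lambda$, we have $|Dv(x)|(\lambda/(2|x|))^q\le2^{-q}$. Choose $\alpha_0\in(0,\beta]$ with $\max\{1-\lambda,2^{-q}\}\le(\lambda/2)^{\alpha_0}$. Then
$$
A_z(\lambda r/2)\le(\lambda/2)^{\alpha_0}\max\{A_z(r),r^\beta/\lambda\}.
$$
By iteration, $A_z(r)\le Cr^{\alpha_0}$, and Lemma \ref{lem-patch} applies. The other statements follow by scaling. For \eqref{holderT}, note that $u(2Tx)/(2T)^{1+q}$ belongs to $\cS(1,1)$.
\end{proof}

\section{Nonlocal two-phase estimate}\label{sec-acf}

In this section, we prove an estimate of Alt--Caffarelli--Friedman type \cite{ACF} for functions that are $s$-harmonic off their zero set. We use Gaussian averages, as in \cite{C93}, of the Caffarelli--Silvestre extension \cite{CS07}. The two-phase formula of Terracini, Verzini and Zilio \cite{TVZ} concerns functions segregated only on $\R^n$, and its exponent is at most $s$. Our two phases are segregated in $\R^{n+1}$, and we obtain the exponent $1$.

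Write $X=(x,y)\in\R^n\times\R$, and let $\cB_r$ denote balls of $\R^{n+1}$. For $a>-1$, let $\mathsf G$ and $\nu$ be the probability measures on $\R^n$ and $\R$ proportional to $e^{-|x|^2/2}dx$ and $|y|^ae^{-y^2/2}dy$. Set $\mathsf G_a\coloneqq\mathsf G\otimes\nu$ and
$$
\mathcal R(V)\coloneqq\frac{\int|DV|^2\,d\mathsf G_a}{\int V^2\,d\mathsf G_a}.
$$

We need two known inequalities. The first is the Gaussian form of the Friedland--Hayman inequality \cite{FH}: if $\varphi_1,\varphi_2$ are nonzero, compactly supported Lipschitz functions of $x$ alone, and $\varphi_1\varphi_2=0$, then
\begin{equation}\label{gaussFH}
\mathcal R(\varphi_1)+\mathcal R(\varphi_2)\ge2.
\end{equation}
It combines Ehrhard's symmetrization with a theorem of Beckner, Kenig and Pipher; see \cite[Section 12.2]{CaS} and \cite[Section 3]{BJ}. The second is the Poincar\'e inequality
\begin{equation}\label{laguerre}
2\int\Big(\varphi-\int\varphi\,d\nu\Big)^2d\nu\le\int(\varphi')^2\,d\nu\quad\text{for even Lipschitz }\varphi.
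\end{equation}
It holds because the Laguerre polynomials $L_k^{((a-1)/2)}(y^2/2)$ form an orthogonal basis of the even functions in $L^2(\nu)$, and they are eigenfunctions of $-\partial_{yy}-(a/y-y)\partial_y$ with eigenvalues $2k$.

For $a\ge0$, the next lemma can be obtained from Caffarelli's contraction theorem, along the lines of \cite{BJ}. For $a<0$, which corresponds to $s>1/2$, the weight is not log-concave. We average in $y$ instead.

\begin{lemma}\label{lem-FH}
Let $a>-1$. Let $V_1,V_2\ge0$ be nonzero, compactly supported Lipschitz functions on $\R^{n+1}$, even in $y$, with $V_1V_2=0$. Then $\mathcal R(V_1)+\mathcal R(V_2)\ge2$.
\end{lemma}

\begin{proof}
Suppose not, and choose $m_i>\mathcal R(V_i)$ with $m_1+m_2<2$. Define
$$
F(t)\coloneqq m_1t_+^2+m_2t_-^2,\qquad J(Z)\coloneqq\int\big(|DZ|^2-F(Z)\big)\,d\mathsf G_a.
$$
For $Z$ Lipschitz, compactly supported and even in $y$, let $\bar Z(x)\coloneqq\int Z(x,y)\,d\nu(y)$. Since $F\in C^{1,1}$ and $F''\le4$,
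$$
F(Z)\le F(\bar Z)+F'(\bar Z)(Z-\bar Z)+2(Z-\bar Z)^2.
$$
Integrate in $y$. The middle term drops out, and \eqref{laguerre} gives $\int F(Z)\,d\nu\le F(\bar Z)+\int(\partial_yZ)^2d\nu$. Also, $|D\bar Z|^2\le\int|D_xZ|^2d\nu$. Therefore
$$
J(\bar Z)\le J(Z).
$$

Now let $Z_t\coloneqq(1-t)V_1-tV_2$ for $t\in[0,1]$. Since $V_1V_2=0$, we have $J(Z_t)=(1-t)^2J(V_1)+t^2J(-V_2)<0$. The functions
$$
j_1(t)\coloneqq J\big((\bar Z_t)_+\big),\qquad j_2(t)\coloneqq J\big(-(\bar Z_t)_-\big)
$$
are continuous, because taking the positive part is continuous in $H^1$. They satisfy $j_1+j_2=J(\bar Z_t)<0$ and $j_2(0)=j_1(1)=0$. So $j_1-j_2$ changes sign, and $j_1(t)=j_2(t)<0$ for some $t$. For this $t$, both functions $(\bar Z_t)_\pm$ are nonzero, and
$$
\mathcal R\big((\bar Z_t)_+\big)+\mathcal R\big((\bar Z_t)_-\big)<m_1+m_2<2.
$$
This contradicts \eqref{gaussFH}.
\end{proof}

\begin{proposition}\label{prop-acf}
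Let $s\in(0,1)$ and $k\ge0$. Let $w\in C(B_1)\cap L^1_s(\R^n)$ be $s$-harmonic in $B_1\cap\{|w|>k\}$. Then, for $0<r\le1/4$,
$$
\sup_{B_r}\,(w-k)_+\cdot\sup_{B_r}\,(-w-k)_+\le C(n,s)\,r^2\big(\|w\|_{L^\infty(B_1)}+\|w\|_{L^1_s(\R^n)}\big)^2.
$$
\end{proposition}

\begin{proof}
Normalize the last factor to be $1$, and let $a=1-2s$. Let $W$ be the Caffarelli--Silvestre extension of $w$, reflected evenly in $y$. It is continuous in $\cB_1$, and $|W|\le C$ in $\cB_{3/4}$. It is a locally Lipschitz weak solution of $\operatorname{div}(|y|^aDW)=0$ in $\{y\ne0\}$, and also near each point $(x,0)$ around which $w$ is $s$-harmonic; see \cite{CS07,CSS08}. In particular, this holds in $\cB_1\cap\{|W|>k\}$. Hence, for $k'>k$, the functions $V_\pm\coloneqq(\pm W-k')_+$ are locally Lipschitz weak subsolutions in $\cB_1$, and $V_+V_-=0$.

Fix a radial cut-off $\zeta\in C_c^\infty(\cB_{3/4})$ with $\zeta=1$ in $\cB_{1/2}$. Let $V$ be either of $V_\pm$. For $0<r\le1$, write $V_r(X)=V(rX)$ and $\zeta_r(X)=\zeta(rX)$, and set
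$$
H(r)\coloneqq\int(\zeta_rV_r)^2\,d\mathsf G_a,\qquad\text{so that}\qquad rH'(r)=\int X\cdot D(\zeta_rV_r)^2\,d\mathsf G_a.
$$
Testing the inequality for $V_r$ with $\zeta_r^2V_re^{-|X|^2/2}$, we get
$$
\int|D(\zeta_rV_r)|^2\,d\mathsf G_a-\frac12\,rH'(r)\le\int V_r^2\big(|D\zeta_r|^2-\zeta_rX\cdot D\zeta_r\big)\,d\mathsf G_a.
$$
The right-hand side is at most $C\,\mathsf G_a(\{|X|\ge1/(2r)\})\le C_0r^5/2$. Let $\ell(r)\coloneqq\min\{\mathcal R(\zeta_rV_r),2\}$, with $\ell\coloneqq2$ if $\zeta V\equiv0$. Then $\tilde H(r)\coloneqq H(r)+C_0r^5$ satisfies
$$
r\tilde H'\ge2\ell H+4C_0r^5\ge2\ell\tilde H.
$$
By Lemma \ref{lem-FH}, $\ell_++\ell_-\ge2$. Thus $r^{-4}\tilde H_+(r)\tilde H_-(r)$ is nondecreasing in $(0,1]$, and so $H_+(r)H_-(r)\le Cr^4$. Finally, the local maximum principle for subsolutions \cite{FKS} gives
$$
\sup_{\cB_r}V^2\le Cr^{-n-1-a}\int_{\cB_{2r}}|y|^aV^2\,dX\le CH(r)\quad\text{for }r\le1/4.
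$$
We conclude by letting $k'\to k$.
\end{proof}

\section{One-dimensional approximation}\label{sec-1d}

In this section, we show that near a critical point the gradient is close to an explicit profile, with a polynomial rate. We start with the consequence of the two-phase estimate.

\begin{lemma}\label{lem-mono}
Let $u\in\cS(1/\eps,\eps)$ and $1\le R\le1/(4\eps)$. After an orthogonal change of coordinates,
$$
\partial_nu\ge-CR\eps^{1-q}\quad\text{and}\quad|\partial_iu|\le CR\eps^{1-q}\quad\text{in }B_R,\quad\text{for }i<n.
$$
\end{lemma}

\begin{proof}
Let $g$ be given by Lemma \ref{lem-g} in $B_{1/\eps}$, so that
\begin{equation}\label{gsmall}
k\coloneqq\|g\|_{L^\infty(\R^n)}\le C\eps^{1-\beta}\le C\eps^{1-q}.
\end{equation}
For $e\in\Sph$, the function $w=(Du-g)\cdot e$ is continuous in $B_{1/\eps}$, by Proposition \ref{prop-c1}. It is $s$-harmonic in $\Omega$, which contains $B_{1/\eps}\cap\{|w|>k\}$. We apply Proposition \ref{prop-acf} with $r=\eps R$ to $w(x/\eps)$, whose norms are at most $C\eps^{-q}$. With $\eta=CR\eps^{1-q}$, we find that for each $e\in\Sph$,
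\begin{equation}\label{alternative}
\text{either}\quad\partial_eu\le\eta\ \text{ in }\overline{B_R},\qquad\text{or}\quad\partial_eu\ge-\eta\ \text{ in }\overline{B_R}.
\end{equation}
Let $p$ be a value of $Du$ in $\overline{B_R}$ of largest length. If $|p|\le4\eta$, we are done. Otherwise, choose coordinates with $p=|p|e_n$. Given $e\in\Sph$ with $e\cdot e_n\ge0$, let $\xi\coloneqq e+4\eta|p|^{-1}e_n$. Then $1\le|\xi|\le2$ and $p\cdot\xi\ge4\eta>\eta|\xi|$. So the second alternative in \eqref{alternative} holds for $\xi/|\xi|$. This gives $Du\cdot\xi\ge-2\eta$, and hence $\partial_eu\ge-6\eta$ in $B_R$. It remains to take $e=e_n$ and $e=\pm e_i$.
\end{proof}

We also need a lemma on the real line.

\begin{lemma}\label{lem-line}
Let $L\ge4$ and $-L\le t_1<t_2\le L$, and let $t_0\coloneqq\dist(0,[t_1,t_2])$. Let $w\in C^2(\R)$ satisfy $|w(t)|\le(1+|t|)^q$, $|w(0)|\le L^{-1}$, and
$$
|w|\le L^{-1}\ \text{ in }[-L,L]\setminus[t_1,t_2],\qquad|\Delta^sw|\le L^{-3}\ \text{ in }(t_1,t_2).
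$$
Then, for some $c\in\R$ and some choice of sign,
$$
|w(t)-c(\pm t-t_0)_+^s|\le C\big(L^{q-1}+L^{q-2s}\big)\quad\text{for }|t|\le1.
$$
\end{lemma}

\begin{proof}
After a reflection, we may assume $t_2\ge|t_1|$, so that $t_0=\max\{t_1,0\}$. If $t_1\ge1$, take $c=0$. Otherwise, by (L2) in the interval $(t_1,t_2)$ and the smallness of $w$ outside it,
$$
w(t)=(t-t_1)_+^s(t_2-t)_+^s\,F(t)+O(L^{-1})\quad\text{for }|t|\le1,
$$
where
$$
F(t)\coloneqq c_{1,s}\int_{|y|>L}\frac{w(y)}{((y-t_1)(y-t_2))^s\,|y-t|}\,dy.
$$
Since $t_1<1$ and $t_2>0$, we have $(y-t_1)(y-t_2)\ge|y|(|y|-L)/2$ for $|y|>L$. Hence $|F|\le CL^{q-2s}$ and $|F'|\le CL^{q-2s-1}$ in $[-1,1]$. Replacing $F(t)$ by $F(0)$ thus produces an error of at most $CL^{q-1}$. Moreover, for $|t|\le1$,
$$
(t-t_1)_+^s\,\big|(t_2-t)_+^s-t_2^s\big|\le C(1+t_2)^{2s-1}\le C(1+L^{2s-1}).
$$
So, with $c=t_2^sF(0)$,
$$
|w(t)-c(t-t_1)_+^s|\le C\big(L^{q-1}+L^{q-2s}\big)\quad\text{for }|t|\le1.
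$$
If $t_1\ge0$, this is the claim. If $t_1<0$, taking $t=0$ shows that $|c||t_1|^s$ obeys the same bound, and we use $|(t-t_1)_+^s-t_+^s|\le|t_1|^s$.
\end{proof}

We can now prove the main step.

\begin{proposition}\label{prop-1d}
There are universal $\tau,C>0$ with the following property. Let $0<\eps\le1$ and $u\in\cS(1/\eps,\eps)$, with $Du(0)=0$. Then there are $c\in\R$, $e\in\Sph$ and $t_0\ge0$ such that
\begin{equation}\label{profile}
|Du(x)-c(x\cdot e-t_0)_+^s\,e|\le C\eps^\tau\quad\text{in }B_1.
\end{equation}
In particular,
\begin{equation}\label{sharpdecay}
|Du(x)|\le|x|^s+C\eps^\tau\quad\text{in }B_1.
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $\eps$ is universally small, since otherwise $c=0$ works. Define $R,\delta,L,h$ by
$$
R=\eps^{-(1-q)/3},\qquad\delta=R^{q-2s},\qquad h=L^{-2/\alpha_0},\qquad\delta^{1/2}=L^{-4}h^3.
$$
Each of $1/R,\delta,1/L,h$ is a universal positive power of $\eps$. Since $2s-q=s^2<1$, we have $\eps\le1/R\le\delta\le L^{-8}$. In particular, $L<R/2$ and $\delta^{1/2}\le h/2$.

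Let $g$ be as in \eqref{gsmall}. By Lemma \ref{lem-mono}, we may assume that, for $\eta=CR^{-2}$,
\begin{equation}\label{almost}
\|g\|_{L^\infty}\le\eta,\qquad w\coloneqq\partial_nu\ge-\eta\ \text{ in }B_R,\qquad|\partial_iu|\le\eta\ \text{ in }B_R\quad(i<n).
\end{equation}
A subscript $h$ denotes convolution with a standard mollifier compactly supported in $B_h$. Define
$$
\bar w(t)\coloneqq w_h(te_n)\quad(t\in\R),\qquad\mu(t)\coloneqq(\Delta^su_h-f_h)(te_n)\quad(|t|\le L).
$$
We have $|D^jf_h|\le C\eps h^{-j}$ in $B_R$ for $j=1,2$. Also, $|D^jw_h(x)|\le Ch^{-j}(1+|x|)^q$ for $j\le3$. Therefore
\begin{equation}\label{mu2}
|\mu''|\le CLh^{-3}\quad\text{in }[-L,L].
\end{equation}
We shall use twice that, for smooth $Z$ with $|Z(x)|\le C(1+|x|)^q$,
\begin{equation}\label{elementary}
|\Delta^sZ|\le C\big(\|Z\|_{C^2(B_{R-1})}+\delta\big)\quad\text{in }B_{R/2}.
\end{equation}
This follows by splitting the integral at $|z|=1$ and $|z|=R/4$.

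\smallskip
\textit{Step 1: $\mu$ is almost nondecreasing.} Let $\chi\ge0$ be smooth and convex, with $\chi=0$ on $(-\infty,2\eta]$ and $|\chi(t)-t_+|\le4\eta$. Set $V\coloneqq\chi(w-g_n)$, where $g_n=g\cdot e_n$. In $\Omega$, the function $w-g_n$ is smooth and $s$-harmonic, so $\Delta^sV\ge0$ there by convexity. Near any point of $B_{1/\eps}\setminus\Omega$, the nonnegative function $V$ vanishes identically. Thus $V$ is smooth and $\Delta^sV\ge0$ in all of $B_{1/\eps}$, and $\Delta^sV_h\ge0$ in $B_R$.

By \eqref{almost}, $|w-V|\le C\eta$ in $B_R$. Applying \eqref{elementary} to $Z=w_h-V_h$, we find $\Delta^sw_h\ge-C\delta h^{-2}$ in $B_{R/2}$. Since $\mu'(t)=(\Delta^sw_h-\partial_nf_h)(te_n)$,
\begin{equation}\label{mu1}
\mu'\ge-C\delta h^{-2}\quad\text{in }[-L,L].
\end{equation}

\smallskip
\textit{Step 2: reduction to one variable.} Now let
$$
Z(x)\coloneqq w_h(x)-\bar w(x_n)=\sum_{i<n}x_i\int_0^1\partial_n(\partial_iu)_h(\rho x',x_n)\,d\rho.
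$$
By \eqref{almost}, $\|Z\|_{C^2(B_{R-1})}\le CR\eta h^{-3}\le C\delta h^{-3}$. Hence \eqref{elementary} gives
\begin{equation}\label{oned}
|\Delta^s\bar w-\mu'|\le C\delta h^{-3}\quad\text{in }[-L,L].
\end{equation}
By \eqref{holderT}, $|Du-Du_h|\le Ch^{\alpha_0}$ in $B_1$. Together with \eqref{almost} and the bound for $Z$, this yields
\begin{equation}\label{transfer}
|Du(x)-\bar w(x_n)e_n|\le CL^{-1}\quad\text{in }B_1.
\end{equation}

\smallskip
\textit{Step 3: the equation almost holds in an interval.} Consider the closed set
$$
E\coloneqq\{t\in[-L,L]\colon B_h(te_n)\subset\Omega\}.
$$
We have $\mu=0$ on $E$, and $0\notin E$. If $|t|\le L$ and $B_{3h}(te_n)$ contains a critical point, then $|\bar w(t)|\le CLh^{\alpha_0}=CL^{-1}$, by \eqref{holderT}. In particular,
\begin{equation}\label{offE}
|\bar w|\le CL^{-1}\quad\text{in }[-L,L]\setminus E.
\end{equation}
If $E$ is empty or has diameter less than $h$, the same bound holds in all of $[-L,L]$. Then \eqref{transfer} gives \eqref{profile} with $c=0$.

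Otherwise, let $t_1\coloneqq\min E$ and $t_2\coloneqq\max E$. Since $\mu(t_1)=\mu(t_2)=0$, inequality \eqref{mu1} implies $|\mu|\le CL\delta h^{-2}$ in $[t_1,t_2]$. We apply Taylor's formula with step $\delta^{1/2}\le(t_2-t_1)/2$. By \eqref{mu2},
$$
|\mu'|\le CL\delta^{1/2}h^{-2}+CL\delta^{1/2}h^{-3}\le CL^{-3}\quad\text{in }[t_1,t_2].
$$
By \eqref{oned}, also $|\Delta^s\bar w|\le CL^{-3}$ in $[t_1,t_2]$. In view of \eqref{offE}, Lemma \ref{lem-line} applies to $\bar w/C$. With \eqref{transfer}, it gives \eqref{profile}, for $e=\pm e_n$ and $t_0=\dist(0,[t_1,t_2])$.

Finally, letting $x\to e$ in \eqref{profile}, we get $|c|(1-t_0)_+^s\le1+C\eps^\tau$. Since $(x\cdot e-t_0)_+\le|x|(1-t_0)_+$ in $B_1$, estimate \eqref{sharpdecay} follows.
\end{proof}

\section{Optimal gradient estimates}\label{sec-proof}

In this section, we iterate Proposition \ref{prop-1d}. The endpoint exponent is reached because the coefficient of $|x|^s$ in \eqref{sharpdecay} is exactly one, and the errors are summable over dyadic scales.

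\begin{proposition}\label{prop-growth}
Assume $\beta\ne s$, and let $\alpha\coloneqq\min\{s,\beta\}$. If $u\in\cS(1,1)$, then $A_z(r)\le Cr^\alpha$ for all $z\in B_{3/4}\setminus\Omega$ and $0<r\le4$. Moreover, $[Du]_{\alpha;B_{1/2}}\le C$.
\end{proposition}

\begin{proof}
Let $0<4r\le\eps\le1$, and let $v$ be the rescaling \eqref{rescale} with the least admissible $K$. By \eqref{sharpdecay} and $q>s$,
$$
|Dv(x)|\min\Big\{1,\frac1{2|x|}\Big\}^q\le2^{-s}+C\eps^\tau\quad\text{for }|x|<1.
$$
For $|x|\ge1$, the left-hand side is at most $2^{-q}<2^{-s}$. Hence
\begin{equation}\label{recursion}
A_z(r/2)\le(2^{-s}+C\eps^\tau)\max\{A_z(r),r^\beta/\eps\}.
\end{equation}
Let $a_k\coloneqq2^{k\alpha}A_z(2^{-k})$. We distinguish two cases.

\textit{Case $\beta<s$.} Fix $\eps$ such that $2^{-s}+C\eps^\tau\le2^{-\beta}$. Then \eqref{recursion} gives $a_{k+1}\le\max\{a_k,1/\eps\}$ for all $k$ larger than a universal constant.

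\textit{Case $\beta>s$.} Take $r=2^{-k}$ and $\eps=r^{\beta-s}$. This is admissible for all $k$ larger than a universal constant, and \eqref{recursion} gives
$$
a_{k+1}\le\big(1+C2^{-k\tau(\beta-s)}\big)\max\{a_k,1\}.
$$
The product of these factors converges.

In both cases, $a_k$ is universally bounded. This proves the first claim, and the second follows from Lemma \ref{lem-patch}.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm-main} and \ref{thm-general}]
Let $\theta$ be as in Theorem \ref{thm-general}. If $2s+\theta<1$, the result is Proposition \ref{prop-lip}. Otherwise, $\beta=2s+\theta-1$ is positive and different from $s$. If $\beta\ge q$, we decrease $\theta$ until $s<\beta<q$. So we may assume \eqref{standing}.

Let $\zeta\in C_c^\infty(B_{7/8})$ be a cut-off with $\zeta=1$ in $B_{3/4}$. By Proposition \ref{prop-lip} and \eqref{cutoff},
\begin{equation}\label{reduction}
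\frac{(\zeta u)(x_0+\cdot/8)}{CN}\in\cS(1,1)\quad\text{for every }x_0\in B_{1/2}.
\end{equation}
Proposition \ref{prop-growth} and a covering argument now give Theorem \ref{thm-general}. The estimate in Theorem \ref{thm-main} is the case $f=0$, $\theta=1$. Its optimality is shown in Section \ref{sec-sharp}.
\end{proof}

\section{Free boundary regularity}\label{sec-fb}

In this section, we prove Theorem \ref{thm-fb}. We assume $s<\beta<q$ throughout.

Let $u\in\cS(1,1)$ and $x,y\in B_{1/4}$. By Proposition \ref{prop-growth}, $|D_z^2u(x)-D_z^2u(y)|$ is at most $C|z|^s\min\{|z|,|x-y|\}$ for $|z|<1/4$. It is at most $C(1+|z|)^q|x-y|$ for all $z$. Integrating in $z$, we obtain
\begin{equation}\label{residual}
[\Delta^su-f]_{1-s;B_{1/4}}\le C,\qquad\text{and so}\qquad\Delta^su=f\ \text{ in }\overline\Omega\cap B_{1/4}.
\end{equation}
This lets us center the profile at free boundary points.

\begin{lemma}\label{lem-center}
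If $0\in\partial\Omega$ in Proposition \ref{prop-1d}, then \eqref{profile} holds with $t_0=0$, for a smaller universal $\tau$.
\end{lemma}

\begin{proof}
We keep the notation of that proof. If $c=0$, $t_0=0$ or $t_0\ge1$, there is nothing to show. Otherwise, let $I$ be the open interval between $0$ and the nearest of $t_1,t_2$. It has length $t_0$ and does not meet $E$. The function $\mu$ vanishes at one endpoint of $I$, and $|\mu(0)|\le Ch^{1-s}$ by \eqref{residual}. So \eqref{mu1} and \eqref{oned} give
$$
\int_I|\Delta^s\bar w|\,dt\le C\big(h^{1-s}+L^{-1}\big).
$$
Let $\zeta\in C_c^\infty(I)$, $0\le\zeta\le1$, be a fixed bump function rescaled to $I$. Then $|\Delta^s\zeta(t)|\le Ct_0^{-2s}(1+|t|)^{-1-2s}$ in $\R$. Moreover, $\Delta^s\zeta\ge0$ outside $I$, and $\Delta^s\zeta\ge t_0/C$ in $[-1,1]\setminus I$. By \eqref{almost} and \eqref{offE}, $\bar w\ge-C/L$ in $[-L,L]$ and $|\bar w|\le C/L$ in $I$. Therefore
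$$
\int_I\zeta\,\Delta^s\bar w\,dt=\int_\R\bar w\,\Delta^s\zeta\,dt\ge\frac{t_0}C\|\bar w\|_{L^1(-1,1)}-Ct_0^{-2s}\big(L^{-1}+L^{q-2s}\big).
$$
It follows that $t_0^3\|\bar w\|_{L^1(-1,1)}\le C\eps^{4b}$ for a universal $b>0$.

If $t_0\le\eps^b$, then $|c|\le C$, and replacing $t_0$ by $0$ in \eqref{profile} costs at most $C\eps^{bs}$. If $t_0>\eps^b$, then $\|\bar w\|_{L^1(-1,1)}\le C\eps^b$. Since $\bar w$ is universally bounded in $C^{0,\alpha_0}([-1,1])$, interpolation gives $|\bar w|\le C\eps^{b\alpha_0/(1+\alpha_0)}$ in $[-1,1]$. By \eqref{transfer}, we can then take $c=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-fb}]
By \eqref{reduction} and Proposition \ref{prop-lip}, it suffices to consider $u\in\cS(1,1)$, points $z\in\partial\Omega\cap B_{1/4}$, and universally small $|x|$. Let $\mathcal P$ be the set of fields $c(x\cdot e)_+^se$ with $c\in\R$ and $e\in\Sph$. It is closed in $L^\infty(B_1)$, and its elements are homogeneous of degree $s$.

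By Proposition \ref{prop-growth}, for small $r$ we can use \eqref{rescale} with $\eps=r^{\beta-s}$ and $K=Cr^s$. Lemma \ref{lem-center} then provides $P_{z,r}\in\mathcal P$ with
$$
|Du(z+x)-P_{z,r}(x)|\le Cr^{s+\sigma}\quad\text{in }B_r,\qquad\sigma\coloneqq\min\{s,\tau(\beta-s)\}.
$$
By homogeneity, $\|P_{z,r}-P_{z,r'}\|_{L^\infty(B_1)}\le Cr^\sigma$ for $r/2\le r'\le r$. So $P_{z,r}$ converges as $r\to0$ to some $P_z=c_z(x\cdot e_z)_+^se_z$, with $|c_z|\le C$ and
\begin{equation}\label{expansion}
|Du(z+x)-P_z(x)|\le C|x|^{s+\sigma}.
\end{equation}

Let $z,z'$ be free boundary points at a small distance $d$. Comparing their expansions in $B_{\sqrt d}(z)$, we get $\|P_z-P_{z'}\|_{L^\infty(B_1)}\le Cd^{\sigma/2}$. The vector $|c_z|e_z$ is a fixed multiple of $\int_{B_1}x|P_z(x)|\,dx$, so it is H\"older continuous in $z$, with exponent $\gamma\coloneqq\sigma/2$.

Now suppose $c_{z_0}\ne0$, and allow the constants to depend on $c_{z_0}$. Near $z_0$, $|c_z|$ is bounded below and $z\mapsto e_z$ is $C^{0,\gamma}$. Since $Du(z')=0$, \eqref{expansion} gives $(z'-z)\cdot e_z\le Cd^{1+\sigma/s}$. Exchanging $z$ and $z'$, we conclude that
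$$
|(z'-z)\cdot e_z|\le C|z-z'|^{1+\gamma}\quad\text{for }z,z'\in\partial\Omega\text{ near }z_0.
$$
By Whitney's extension theorem, near $z_0$ the set $\partial\Omega$ is contained in a $C^{1,\gamma}$ graph with normal $e_{z_0}$ at $z_0$. The graph divides a small cylinder around $z_0$ into two connected open sets. Each of them lies in $\Omega$ or is disjoint from $\Omega$. By \eqref{expansion}, the one into which $e_{z_0}$ points lies in $\Omega$. If the other did too, then $\Delta^su=f$ near $z_0$, by \eqref{residual}. Then $Du$ would be $C^{0,\beta}$ near $z_0$, by \eqref{interior}, which contradicts $c_{z_0}\ne0$. Hence the open set $\Omega$ is exactly one side of the graph.
\end{proof}

\section{Sharpness}\label{sec-sharp}

We close with two examples. Both are functions of $t=x_n$, so they exist in every dimension and for every $s\in(0,1)$. They are bounded, they are $C^1$ in $B_1$, and they vanish for $t\le0$. Hence they solve \eqref{prob} as soon as the equation holds for $0<t<1$.

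\begin{proposition}
There is a bounded solution of \eqref{prob} with $f=0$ that is not in $C^{1,\alpha}(B_{1/2})$ for any $\alpha>s$. There is also a bounded solution with $f\in C^{0,1-s}(B_1)$ that is not in $C^{1,s}(B_{1/2})$.
\end{proposition}

\begin{proof}
Let $u$ be $s$-harmonic in $(0,2)$, with exterior datum $\varphi\in C_c^\infty((3,4))$. By (L2),
$$
u(t)=t_+^s(2-t)^sG(t)\quad\text{for }|t|<1,\qquad G(t)\coloneqq c_{1,s}\int\frac{\varphi(y)}{(y(y-2))^s(y-t)}\,dy.
$$
The functions $1/y$ and $1/y^2$ are linearly independent, so we can choose $\varphi$ with $G(0)=0\ne G'(0)$. Then $u$ equals $t_+^{1+s}$ times a smooth function that does not vanish at $0$. This is the first example.

For the second, let $\phi(t)\coloneqq t_+^{1+s}\zeta(t)$, where $0\le\zeta\in C_c^\infty((-2,2))$ and $\zeta=1$ in $[-1,1]$. The function $F\coloneqq\Delta^s\phi$ is bounded and continuous. It is Lipschitz in $[0,\infty)$. Indeed, $F'=\Delta^s\phi'$ is clearly bounded in $[1/2,\infty)$. It is bounded in $(0,1/2)$ because $t_+^s$ is $s$-harmonic for $t>0$, and $\phi'-(1+s)t_+^s$ vanishes in $(-\infty,1)$. Define
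$$
u(t)\coloneqq\sum_{k\ge0}2^{-k(1+s)}\phi(2^kt),\qquad f(t)\coloneqq\sum_{k\ge0}2^{-k(1-s)}F(2^k|t|).
$$
The first series converges in $C^{1,\alpha}(\R)$ for every $\alpha<s$, so $\Delta^su=f$ for $t>0$. Moreover,
$$
|f(t)-f(t')|\le C\sum_{k\ge0}2^{-k(1-s)}\min\{1,2^k|t-t'|\}\le C|t-t'|^{1-s}.
$$
However, $u(0)=u'(0)=0$ and $u(t)\ge t^{1+s}\log_2(1/t)$ for $0<t<1$. So $u\notin C^{1,s}(B_{1/2})$.
\end{proof}

For $\theta<1-s$, the exponent $2s+\theta$ in Theorem \ref{thm-general} is optimal already for the linear equation.

\end{document}
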